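\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbf P}
\newcommand{\w}{\mathbf w}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\gen}{p_{\mathrm{gen}}}
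\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hM}{\widehat M}
\newcommand{\vi}{\textup{\textsf{(i)}}\ }
\newcommand{\vii}{\textup{\textsf{(ii)}}\ }
\newcommand{\viii}{\textup{\textsf{(iii)}}\ }

\begin{document}

\centerline{\Large\bf Automorphisms of Noncommutative Hamiltonian Reductions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Pi^\lambda$ be the deformed preprojective algebra of the quiver with one vertex and $g\geq 2$ loops, over a field of characteristic zero. We prove that every automorphism of $\Pi^\lambda$ is induced by exactly one automorphism of the free algebra on $2g$ generators. For $\lambda\neq0$ this identifies $\Aut\Pi^\lambda$ with the group of noncommutative symplectomorphisms; for $\lambda=0$ one has to add a one-parameter group of dilations. Thus the theorems of Czerniakiewicz, Dixmier and Makar-Limanov on the affine plane and the Weyl algebra, which relate these groups for $g=1$, extend to every $g$. More generally, every isomorphism between two algebras defined by one nondegenerate relation of degree two in $n\geq3$ variables lifts uniquely to the free algebra. The lift is recovered from the action of the isomorphism on projective modules.
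\end{abstract}

\centerline{\sf Table of Contents}
\smallskip
\hspace{20mm}{\footnotesize\parbox[t]{100mm}{
1.\ \ {\tt Introduction}\\
2.\ \ {\tt Noncommutative quadrics}\\
3.\ \ {\tt Projective modules}\\
4.\ \ {\tt The module attached to a point}\\
5.\ \ {\tt Proof of Theorem \ref{main}}\\
6.\ \ {\tt Singular points of matrices}}}

\section{Introduction}

\subsection{} The flat phase space of Kontsevich's noncommutative symplectic geometry \cite{Ko} is the free algebra $\PP=\kk\langle a_1,a_1^*,\ldots,a_g,a_g^*\rangle$ with the 2-form $\omega=\sum da_i\,da_i^*$. In the theory of Crawley-Boevey, Etingof and Ginzburg \cite{CBEG}, the moment map of this form is $\w=\sum[a_i,a_i^*]$, and its Hamiltonian reductions are the algebras
$$\Pi^\lambda=\PP/(\w-\lambda),\qquad\lambda\in\kk .$$
For $g\geq2$, Theorem 8.4.1 of \cite{CBEG} shows that the outer derivations of $\Pi^0$ are spanned by the Euler derivation and the reductions of Hamiltonian derivations of $\PP$.

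We prove the corresponding statement for automorphisms. Let $\Aut(\PP,\omega)$ be the group of automorphisms of $\PP$ preserving $\omega$. Theorem \ref{symp} says that reduction gives isomorphisms
$$\Aut(\PP,\omega)\cong\Aut\Pi^\lambda\quad(\lambda\neq0),\qquad
\Aut(\PP,\omega)\rtimes\kk^\times\cong\Aut\Pi^0 .$$
Neither surjectivity nor injectivity follows from the infinitesimal picture. Lifting order by order produces only power series in $\w-\lambda$. Injectivity is even false for derivations: every Hamiltonian in the square of the ideal $(\w-\lambda)$ acts by zero on $\Pi^\lambda$.

The skew-symmetry of $\w$ turns out to be irrelevant. Our main result, Theorem \ref{main}, gives a unique lift for any isomorphism between algebras defined by a single relation of degree two with nondegenerate leading part.

\subsection{} For $g=1$, the algebra $\Pi^0$ is the polynomial ring in two variables and $\Pi^1$ is the Weyl algebra. In that case the two isomorphisms above are due to Czerniakiewicz \cite{Cz}, Makar-Limanov \cite{ML1,ML2} and Dixmier \cite{Di}. They underlie the action on Calogero--Moser spaces studied by Berest and Wilson \cite{BW}, which in turn motivated the work on necklace Lie algebras in \cite{Gi,BLB}. The classical proofs show that all the groups involved are generated by linear and triangular substitutions. No such description is available for free algebras of higher rank, and wild automorphisms exist already in rank three \cite{Um}. Our argument does not use generators of any group.

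Belov-Kanel and Kontsevich \cite{BK} proposed another extension of the case $g=1$, comparing the higher Weyl algebras with their classical limits; see \cite{Ca} for Kleinian singularities. Theorem \ref{symp} establishes the counterpart of their conjecture in which one imposes only the sum of the commutation relations. It is also an additive form of Nielsen's theorem \cite{Ni} that automorphisms of a surface group lift to the free group.

\subsection{} The proof starts from an idea of \cite{BW}: automorphisms of an algebra act on its projective modules. Let $A=F/(f)$, where $F$ is free of rank $n\geq3$ and $f$ is a relation as above. To a point $p$ with coordinates in a division algebra $D$, lying \emph{off} the hypersurface $f=0$, we attach a projective $A\otimes D$-module $M(p)$. This is the simplest case of the monad construction used for noetherian algebras in \cite{BGK}. In Sections 3 and 4 we show that $M(p)$ determines $p$ up to conjugation, and that all non-free modules $M$ with $M\oplus(A\otimes D)\cong(A\otimes D)^n$ arise in this way. Hence an automorphism of the hypersurface acts on its complement.

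The main difficulty is to prove that this action is polynomial. In Section 5 we describe it by a finite system of linear equations over the free algebra. A duality argument shows that the rank of this system is the same at all points over all division algebras. To conclude we need to know that a square matrix which is invertible at all such points is invertible. This is a matrix form of Makar-Limanov's theorem \cite{ML3} on zeros of noncommutative polynomials. We prove it in Section 6 by combining his method with the determinant of Sato and Kashiwara \cite{SK}.

Quivers with more than one vertex are not treated in this paper.

\section{Noncommutative quadrics}

\subsection{Notation.} The ground field $\kk$ has characteristic zero. All algebras are associative unital $\kk$-algebras, and $\otimes=\otimes_\kk$. Fix $n\geq3$ and put $F=\kk\langle x_1,\ldots,x_n\rangle$. By a \emph{quadric} we mean an element
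\begin{equation}\label{quadric}
f=\sum\nolimits_{i,j}b_{ij}x_ix_j+\sum\nolimits_ic_ix_i+c_0\in F,\qquad \det(b_{ij})\neq0 .
\end{equation}
We set $A_f=F/(f)$. We write $x$ for the row $(x_1,\ldots,x_n)$ and $x^\flat$ for the column with entries $\sum_jb_{ij}x_j$. Thus the leading part of $f$ is $x\,x^\flat$.

\subsection{Main result.} The following theorem will be proved in \S5.

\begin{thm}\label{main}
Let $f,f'\in F$ be quadrics and let $\varphi:A_{f'}\to A_f$ be an algebra isomorphism. Then there is a unique automorphism $\chi$ of $F$ which induces $\varphi$. It satisfies $\chi(f')\in\kk^\times f$.

In particular, $\Aut A_f\cong\{\chi\in\Aut F\mid \chi(f)\in\kk^\times f\}$.
\end{thm}

\begin{rem}
The condition $\det(b_{ij})\ne0$ cannot be dropped. For $n=3$ and $f=x_1x_3-x_3x_2$, Anick's automorphism $(x_1+x_3f,\ x_2+fx_3,\ x_3)$ fixes $f$ and induces the identity on $F/(f)$.\hfill$\lozenge$
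\end{rem}

\subsection{Preprojective algebras.} Keep the notation of \S1.1. Let $\kk^\times$ act on $\PP$ by rescaling the $a_i^*$ and fixing the $a_i$.

\begin{thm}\label{symp}
Let $g\geq2$.

\vi For $\lambda\neq0$, the natural map $\Aut(\PP,\omega)\to\Aut\Pi^\lambda$ is an isomorphism.

\vii The natural map $\Aut(\PP,\omega)\rtimes\kk^\times\to\Aut\Pi^0$ is an isomorphism.
\end{thm}

\begin{proof}
Recall first that $\Aut(\PP,\omega)$ is the stabilizer of $\w$. Indeed, let $\chi\in\Aut\PP$. By \cite[\S\S4.1, 8.1]{CBEG} we have $\chi(\omega)-\omega=d\alpha$ for some $\alpha=\sum h_a\,da$, and then $\chi(\w)-\w=\pm\sum[a,h_a]$; here $a$ runs over the generators. If $\chi$ fixes $\omega$ we may take $\alpha=0$. If $\chi$ fixes $\w$, then each homogeneous component of $\sum h_aa$ is a cyclically invariant tensor, so $\alpha$ is exact and $\chi$ fixes $\omega$.

Now apply Theorem \ref{main} to $f=\w-\lambda$. Both $\w$ and $\chi(\w)$ are sums of commutators, so they have no constant term. Hence $\chi(f)=cf$ if and only if $\chi(\w)=c\w$ and $c\lambda=\lambda$.
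\end{proof}

\begin{rem}
Let $Q$ be any quiver with $g$ loops at some vertex. The group $\Aut(\PP,\omega)$ acts on the path algebra of the double of $Q$, preserving the symplectic form and the moment map. Therefore an automorphism of the single algebra $\Pi^1$ acts canonically on all deformed preprojective algebras of $Q$, and by Poisson automorphisms on their quiver varieties. Note that $\Pi^1$ itself has no nonzero finite dimensional modules.\hfill$\lozenge$
\end{rem}

\subsection{Points.}\label{points} Let $\Fo$ be the algebra opposite to $F$; it is again free. A \emph{point} with values in an algebra $C$ is a homomorphism $p:\Fo\to C$. It is determined by its coordinates $p_i=p(x_i)$, which are arbitrary. An endomorphism $\psi$ of $F$ is also an endomorphism of $\Fo$, so $p\psi$ is again a point. We call $p$ a \emph{division point} if $C$ is a division algebra.

The \emph{generic point} is the embedding $\gen:\Fo\to\FF$ into the universal field of fractions. We use the following theorem of Cohn \cite[\S7.5]{Co2}: \emph{a matrix over $\Fo$ has rank at most $r$ over $\FF$ if and only if it is a product, over $\Fo$, of a matrix with $r$ columns and a matrix with $r$ rows.} In particular,
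\begin{equation}\label{semi}
\text{the rank at any division point is at most the rank at }\gen .
\end{equation}
We also need the next result, whose proof is postponed until \S6.

\begin{prop}\label{null}
A square matrix over $\Fo$ which is invertible at every division point is invertible over $\Fo$.
\end{prop}

\section{Projective modules}

\subsection{The degree filtration.} In \S\S3--4 we fix a quadric $f$ and put $A=A_f$. Filter $A$ by the degree in the $x_i$. For any algebra $C$, filter $A\otimes C$ by placing $C$ in degree zero. The leading term of an element $a$ is denoted by $\sigma(a)$. Given a division algebra $D$, we put
$$R=A\otimes D,\qquad S=\gr R=(\gr A)\otimes D,\qquad S_+=\bigoplus\nolimits_{i>0}S_i .$$

It is well known, cf.\ \cite{Zh}, that $\gr A=F/(xx^\flat)$ and that left multiplication by $x^\flat$ and $x$ gives an exact sequence of right modules
\begin{equation}\label{koszul}
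0\to S(-2)\xrightarrow{\ x^\flat\ }S(-1)^n\xrightarrow{\ x\ }S\to D\to0 .
\end{equation}
To see this, extend $\kk$ and change the basis so that $b_{nn}=0$. The leading word of $f$ is then $x_nx_j$ with $j\neq n$, which has no overlaps. The diamond lemma gives $\gr A=F/(xx^\flat)$, with Hilbert series $(1-nt+t^2)^{-1}$, and this implies \eqref{koszul}.

The algebra opposite to $A$ is also defined by a quadric. So \eqref{koszul}, and all results of this section, have analogues for left modules.

\begin{lem}\label{ibn}
The algebra $A$ admits a homomorphism to a division algebra. The rank of a free $R$-module is well defined.
\end{lem}

\begin{proof}
If the image of $f$ in the commutative polynomial ring is not a nonzero constant, then $A$ maps to a finite extension $B$ of $\kk$. Otherwise $(b_{ij})$ is skew-symmetric, $c_1=\cdots=c_n=0$ and $c_0\neq0$, so $A$ maps onto the Weyl algebra $B$. In both cases $B$ is a noetherian domain, and $R$ maps to the nonzero noetherian ring $B\otimes D$. Both claims follow.
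\end{proof}

\subsection{Graded modules.} The next lemma is a quantitative form of the graded coherence of $\gr A$, which is due to Piontkovski \cite{Pi}.

\begin{lem}\label{graded}
Let $N\neq0$ be a finitely generated graded submodule of a graded free right $S$-module $E$ of finite rank.

\vi There is a graded free submodule $G\subset E$, of finite rank $\rho$, which contains $N$ with finite codimension $\kappa$ over $D$. The minimal graded resolution of $N$ has the form $0\to S^{r_1}\to S^{r_0}\to N\to0$, and
$$r_0-r_1=\rho+(n-2)\kappa .$$
In particular, $S$ is graded coherent.

\vii If $N$ has fewer than $n$ homogeneous generators, then it is free on any minimal set of homogeneous generators. In particular, $S$ is a domain.
\end{lem}

\begin{proof}
By the left analogue of \eqref{koszul}, the functors $\Tor_i^S(-,D)$ vanish for $i>2$, and $\Tor^S_2(X,D)$ is the space of elements of $X$ killed by all the $x_i$. Put
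$$\bar N=\{e\in E\mid eS_{\geq m}\subset N\text{ for some }m\}.$$
Then $\Tor_1^S(\bar N,D)=\Tor_2^S(E/\bar N,D)=0$, so $\bar N$ is graded free. Let $G$ be the span of finitely many of its basis elements, chosen so that $N\subset G$. The module $G/N$ has finitely many generators, each killed by some $S_{\geq m}$. Hence it is finite dimensional over $D$.

The Euler characteristic $\sum(-1)^i\dim_D\Tor_i^S(-,D)$ equals $2-n$ on $D$. It therefore equals $(2-n)\kappa$ on $G/N$ and $\rho+(n-2)\kappa$ on $N$. Since $\Tor_2^S(N,D)=0$, this proves (i).

If $N$ is not free, then $r_1$, $\rho$ and $\kappa$ are all positive, so $r_0\geq n$. This proves (ii).
\end{proof}

\subsection{Filtered modules.} Given integers $d_1,\ldots,d_m$, define the \emph{level} of $v\in R^m$ by
$$\lev v=\max\nolimits_k(\deg v_k-d_k).$$
This gives a filtration on $R^m$ and on each of its submodules. These filtrations are exhaustive and bounded below. So any graded free resolution of $\gr M$ lifts to a filtered free resolution of $M$, see \cite[\S7.6]{MR}.

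\begin{prop}\label{proj}
Let $M\neq0$ be a direct summand of the right module $R^m$, filtered by a level function.

\vi The module $\gr M$ is finitely generated. The module $M$ is stably free of rank $\rho+(n-2)\kappa$, where $\rho,\kappa$ are attached to $\gr M$ by Lemma \ref{graded}. If $\kappa=0$ then $M$ is free.

\vii If $M\oplus R\cong R^n$ and $M$ is not free, then $\gr M=\mu S_+$ for a homogeneous element $\mu\in\gr R^m$.
\end{prop}

\begin{proof}
Write $M=\Ker\pi$ for an idempotent matrix $\pi$. Choose $h$ so that $\lev'\pi v\leq\lev v$ for all $v$, where $\lev'=\lev-h$. Let $E$ and $E'$ be the graded modules associated with $\lev$ and $\lev'$. For $j\geq0$ define graded submodules $Z_j\subset E$ and $B_j\subset E'$ by their components of degree $d$:
\begin{align*}
(Z_j)_d&=\{\text{class of }v\mid \lev v\leq d,\ \lev'\pi v\leq d-j\},\\
(B_j)_d&=\{\text{class of }\pi v\mid \lev v<d+j,\ \lev'\pi v\leq d\}.
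\end{align*}
Thus $Z_0=E$ and $B_0=0$. As in the spectral sequence of any filtered complex, $\pi$ induces a map $Z_j\to E'/B_j$ of degree $-j$, with kernel $Z_{j+1}$ and image $B_{j+1}/B_j$. By coherence and induction, all the $Z_j$ and $B_j$ are finitely generated.

Let $j>h$. If $v$ represents an element of $Z_j$, then $v-\pi v\in M$ represents the same element. Hence $\gr M=Z_j$ is finitely generated. Lifting its minimal resolution gives $0\to R^{r_1}\to R^{r_0}\to M\to0$, and (i) follows.

In (ii) we have $\rho+(n-2)\kappa=n-1$ with $\rho,\kappa\geq1$. Since $n\geq3$, this forces $\rho=\kappa=1$. Thus $\gr M$ is a graded submodule of codimension one in some $\mu S$.
\end{proof}

\begin{rem}
For $D=\kk$, part (i) shows that $K_0(A)=\mathbb Z$, that nonzero finitely generated projective modules have positive rank, and that those of rank one are free. So any Morita self-equivalence of $A$ takes $A$ to a module isomorphic to $A$. As the units of $A$ are scalars, we get $\Pic A=\Aut A$. Thus Theorems \ref{main} and \ref{symp} also compute the groups of invertible $\kk$-central bimodules.\hfill$\lozenge$
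\end{rem}

\section{The module attached to a point}

\subsection{A factorization.} For a point $p$ with values in $C$, define a row $z=z(p)$ and a column $y=y(p)$ over $A\otimes C$ by
$$z_i=x_i-p_i,\qquad y_i=\sum\nolimits_jb_{ij}x_j+\sum\nolimits_jb_{ji}p_j+c_i .$$
Here $x_i$ stands for $x_i\otimes1$ and $p_i$ for $1\otimes p_i$. Note that $p(f)=\sum b_{ij}p_jp_i+\sum c_ip_i+c_0$. Expanding the products, we find
\begin{equation}\label{zy}
z(p)\,y(p)=-p(f),\qquad
z(p)\,y(p')\equiv\sum\nolimits_{i,j}b_{ji}\,x_i\,(p'_j-p_j)\pmod C .
\end{equation}
In particular, $z(p)y(p')$ lies in $C$ only if $p'=p$.

For the rest of this section, points take values in a division algebra $D$. We use the letters $v,m$ for columns and $t,\ell$ for rows.

\begin{lem}\label{on}
If $p(f)=0$, then $\{v\mid zv\in D\}=yR$ and $\{t\mid ty\in D\}=Rz$.
\end{lem}

\begin{proof}
We have $zy=0$. If $v\neq0$ and $zv\in D$, then $x\,\sigma(v)=0$, so $\sigma(v)\in x^\flat S$ by \eqref{koszul}. Subtracting an element of $yR$, we lower the degree of $v$ without changing $zv$. The first equality follows by induction, and the second is symmetric.
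\end{proof}

\subsection{Points off the quadric.} Assume that $W=p(f)\neq0$, and put
$$\eps=1+yW^{-1}z,\qquad M(p)=\{m\in R^n\mid zm=0\}.$$
By \eqref{zy}, the matrix $\eps$ is the projection of $R^n$ onto $M(p)$ along $yR$. Thus
$$M(p)\oplus R\cong R^n,\qquad M(p)\cong R^n/yR .$$
Matrix multiplication identifies $M(p)^\vee=\Hom_R(M(p),R)$ with the left module of rows $\ell$ such that $\ell y=0$, that is, such that $\ell\eps=\ell$.

\begin{prop}\label{std}
\vi The least degree of a nonzero element of $M(p)$, or of $M(p)^\vee$, is $2$. For nonzero $\ell\in M(p)^\vee$ and $m\in M(p)$ one has
$$\deg(\ell m)=\deg\ell+\deg m-2 .$$

\vii The module $M(p)$ is not free.

\viii If $p'(f)\ne0$ and $M(p')\cong M(p)$, then there is $a\in D^\times$ such that $p'_i=a^{-1}p_ia$ for all $i$.
\end{prop}

\begin{proof}
By \eqref{koszul} we have $\gr M(p)\subset x^\flat S$. An element of $M(p)$ of degree at most one therefore has the form $ya+v$, with $a\in D$ and $v\in D^n$. The equation $zv=Wa$ forces $v=0$ and $a=0$. On the other hand, the columns of $\eps$ have leading terms $x^\flat W^{-1}x_l$. Hence these leading terms generate $\gr M(p)=x^\flat S_+$.

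It follows that any nonzero $m\in M(p)$ can be written as $m=\eps v$, where $\deg v=\deg m-2$ and $x\,\sigma(v)\neq0$. Similarly $\ell=t\eps$, where $\deg t=\deg\ell-2$ and $\sigma(t)x^\flat\neq0$. Since $S$ is a domain, $\ell m=t\eps v$ has the nonzero leading term $\sigma(t)x^\flat W^{-1}x\,\sigma(v)$. This proves (i). In particular $\ell m$ is never equal to $1$, which gives (ii).

By (i) we have $\deg m=\min_{\ell\neq0}\deg(\ell m)$. So any isomorphism $M(p')\to M(p)$ preserves degrees. The columns of $\eps$ form a $D$-basis of the part of $M(p)$ of degree at most $2$. Hence the isomorphism takes the columns of $\eps'$ to those of $\eps\gamma$, for some $\gamma\in\GL_n(D)$. From $\eps'y(p')=0$ we get $\gamma\,y(p')=y(p)\,a$, where $a\in D^\times$ for degree reasons. The linear terms of this equation give $\gamma=a\cdot\Id$. The constant terms then give $ap'_i=p_ia$.
\end{proof}

Together with Proposition \ref{proj}(ii), the next lemma shows that every non-free module $M$ with $M\oplus R\cong R^n$ comes from a point.

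\begin{lem}\label{recog}
Let $M$ be a nonzero direct summand of $R^n$ such that $\gr M=\mu S_+$ for some level function. Let $\Gamma$ be an $n\times n$ matrix whose $i$-th column lies in $M$ and has leading term $\mu x_i$. Then $\Gamma R^n=M$ and $\Ker\Gamma=y(p')R$ for a point $p'$ with $p'(f)\neq0$. In particular, $M\cong M(p')$.
\end{lem}

\begin{proof}
The map $S^n\to\gr M$ induced by $\Gamma$ is onto, and its kernel is $x^\flat S$ by \eqref{koszul}. Hence $\Gamma R^n=M$, and $\Ker\Gamma$ is freely generated by a column with leading term $x^\flat$. Since $(b_{ij})$ is invertible, such a column equals $y(p')$ for some $p'$. As $M$ is projective, there is a row $t$ with $t\,y(p')=1$. By Lemma \ref{on}, this is impossible if $p'(f)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{} Fix an isomorphism $\varphi:A_{f'}\to A=A_f$ and put $u_i=\varphi(x_i)$. Perform the constructions of \S4 for the quadric $f'$ and a point $p$, and transport them along $\varphi\otimes\Id$. We mark the results with hats. Thus, writing $W=p(f')$, we have
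$$\hat z=(u_1-p_1,\ldots,u_n-p_n),\qquad \hat y\in u^\flat+C^n,\qquad \hat z\hat y=-W,$$
where $u^\flat$ is the column with entries $\sum_jb'_{ij}u_j$. If $p$ is a division point and $W\neq0$, we also have
$$\hat\eps=1+\hat yW^{-1}\hat z,\qquad\hM(p)=\Ker\hat z .$$
Lemma \ref{on} and Proposition \ref{std}(ii) do not involve the filtration, so they hold for the hatted objects.

All degrees below refer to the filtration of $A$ by the degree in the $x_i$. Put $d_k=\deg u_k^\flat$ and $e_l=\deg u_l$. These integers are positive, because $1,u_1,\ldots,u_n$ are linearly independent. From now on we use the level functions
$$\lev v=\max\nolimits_k(\deg v_k-d_k)\ \text{ on columns},\qquad
\lev t=\max\nolimits_l(\deg t_l-e_l)\ \text{ on rows}.$$
Then $\hat y$ and $\hat z$ have level zero. Their leading terms $\eta$ and $\xi$ \emph{do not depend on $p$}, and all the entries $\eta_k,\xi_l$ are nonzero elements of $\gr A$.

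Let $p$ be a division point with $W\neq0$. By Proposition \ref{proj}(ii) and its left analogue,
$$\gr\hM(p)=\mu S_+,\qquad \gr\hM(p)^\vee=S_+\mu^\vee$$
for some homogeneous $\mu$ and $\mu^\vee$. Put $s(p)=\lev\mu$ and $s^\vee(p)=\lev\mu^\vee$. The least levels of nonzero elements of the two modules are $s(p)+1$ and $s^\vee(p)+1$.

\begin{lem}\label{dual}
We have $s(p)+s^\vee(p)=0$. If $s(p)=0$, then $\gr\hM(p)=\eta S_+$.
\end{lem}

\begin{proof}
The entry $\hat\eps_{kl}$ has degree $d_k+e_l$ and leading term $\eta_kW^{-1}\xi_l$. Let $m^0\in\hM(p)$ be the first column of $\hat\eps$, and $\ell^0\in\hM(p)^\vee$ its first row. Then
\begin{equation}\label{common}
\sigma(m^0)=\eta W^{-1}\xi_1\in\mu S .
\end{equation}
So all entries of $\mu$ are nonzero. Since $S$ is a domain, every nonzero $m\in\hM(p)$ satisfies $\deg m_1=\lev m+d_1$. Similarly, every nonzero $\ell\in\hM(p)^\vee$ satisfies $\deg\ell_1=\lev\ell+e_1$.

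By Lemma \ref{recog}, $\hM(p)\cong M(p')$ for some $p'$. By Proposition \ref{std}(i), $\deg(\ell m)$ is therefore the sum of a function of $\ell$ and a function of $m$, and its least value is $2$. Now $\ell m^0=\ell_1$, $\ell^0m=m_1$ and $\ell^0m^0=\hat\eps_{11}$. Hence
$$\deg(\ell m)=\deg(\ell m^0)+\deg(\ell^0m)-\deg(\ell^0m^0)=\lev\ell+\lev m .$$
Taking the minimum gives $2=(s^\vee(p)+1)+(s(p)+1)$.

Finally, $\mu$ and $\eta$ are linearly dependent over $S$ by \eqref{common}. Since $2<n$, Lemma \ref{graded}(ii) shows that one of them is a right multiple of the other. If they have the same level, then $\mu\in\eta D^\times$.
\end{proof}

\subsection{A linear system of constant rank.} Let $V\subset A^n$ be the finite dimensional $\kk$-space of columns of level at most zero. Choose a hyperplane $U\subset V$ which contains all columns of negative level and does not contain $u^\flat$. The column $\hat y-u^\flat$ has negative level. So for any point $p$ with values in $C$,
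\begin{equation}\label{split}
V\otimes C=(U\otimes C)\oplus\hat yC .
\end{equation}
Consider the map of right $C$-modules
$$\Lambda(p):\ U\otimes C\longrightarrow(A/\kk)\otimes C,\qquad v\longmapsto\hat zv\bmod C .$$
It is the value at $p$ of a fixed finite matrix $\Lambda$ over $\Fo$. Exchanging the roles of rows and columns, we get in the same way a matrix $\Lambda^\vee$ describing $t\mapsto t\hat y\bmod C$.

\begin{prop}\label{const}
The map $\Lambda(p)$ is injective at every division point. If in addition $p(f')\neq0$, then $\gr\hM(p)=\eta S_+$.
\end{prop}

\begin{proof}
Suppose first that $p(f')=0$. By Lemma \ref{on}, an element of $\Ker\Lambda(p)$ has the form $\hat ya$. Its level is $\deg a$, so $a\in D$, and then $a=0$ by \eqref{split}. Thus $\Lambda(p)$ is injective, and so is $\Lambda^\vee(p)$.

Suppose next that $p(f')\neq0$. Then $\hat\eps$ maps $\Ker\Lambda(p)$ bijectively onto $\hM(p)\cap(V\otimes D)$. The inverse map is the projection along $\hat yD$ in \eqref{split}. Therefore
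\begin{equation}\label{crit}
\Lambda(p)\text{ is injective}\iff s(p)\geq0,
\end{equation}
and likewise for $\Lambda^\vee(p)$ and $s^\vee(p)$.

By Lemma \ref{ibn} there exists a division point with $p(f')=0$. By \eqref{semi}, both $\Lambda(\gen)$ and $\Lambda^\vee(\gen)$ are then injective. So $s(\gen)$ and $s^\vee(\gen)$ are nonnegative, and by Lemma \ref{dual} both are zero.

It follows that, at the generic point, $\hat z$ kills a nonzero column of level at most one. The restriction of $\hat z$ to such columns is given by a finite matrix over $\Fo$. By \eqref{semi}, it has a nonzero kernel at every division point. Hence $s(p)\leq0$ whenever $p(f')\neq0$. In the same way $s^\vee(p)\leq0$. Using Lemma \ref{dual} again, we get $s(p)=0$. The proposition now follows from \eqref{crit} and Lemma \ref{dual}.
\end{proof}

\subsection{Construction of the lift.} Let $p$ be a point with values in $C$. We call an $n\times n$ matrix $J$ over $A\otimes C$ \emph{admissible at $p$} if its columns have level at most zero and $\hat zJ-x\in C^n$.

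\begin{lem}\label{adm}
There is a matrix over $A\otimes\Fo$ which is admissible at the point $\Id:\Fo\to\Fo$.
\end{lem}

\begin{proof}
We first work at the generic point. By Proposition \ref{const} there is $m\in\hM(\gen)$ with leading term $\eta W^{-1}x_i$. The column $v=m-\hat yW^{-1}x_i$ has level at most zero, and $\hat zv=x_i$. By \eqref{split}, the class of $x_i$ lies in the image of $\Lambda(\gen)$.

Let $N=\dim U$, and let $X$ be the matrix whose columns are the classes of the $x_i$ in $A/\kk$. We have shown that the block matrix $(\Lambda\mid X)$ has rank $N$ over $\FF$. By Cohn's theorem, it factors over $\Fo$ as
$$(\Lambda\mid X)=B\cdot(L\mid L'),$$
where $L$ is an $N\times N$ matrix. Since $\Lambda=BL$, Proposition \ref{const} shows that $L$ is invertible at every division point. By Proposition \ref{null} it is invertible over $\Fo$. Thus $X=\Lambda L^{-1}L'$. The columns of $L^{-1}L'$, viewed as elements of $U\otimes\Fo$, form the required matrix.
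\end{proof}

\begin{prop}\label{lift}
There is an endomorphism $\psi$ of $F$ with the following properties.

\vi We have $\psi(f)\in Ff'$, and the induced map $A_f\to A_{f'}$ is $\varphi^{-1}$.

\vii If $p$ is a division point with $p(f')\neq0$, then $p\psi(f)\neq0$ and $\hM(p)\cong M(p\psi)$.
\end{prop}

\begin{proof}
Let $J$ be as in Lemma \ref{adm}, and let $\bar J$ be its component of level zero. Evaluate $J$ at a division point $p$ with $W=p(f')\neq0$. The columns of
$$\hat\eps J=J+\hat yW^{-1}\hat zJ$$
lie in $\hM(p)$ and have leading terms $\eta W^{-1}x_i$. By Proposition \ref{const} and Lemma \ref{recog}, there is a point $p'$ such that $p'(f)\neq0$, $\hM(p)\cong M(p')$ and $\hat\eps J\,y(p')=0$. The last equation means that
\begin{equation}\label{Jy}
J\,y(p')=\hat y\,a\qquad\text{for some }a\in R .
\end{equation}
The left side has level at most one, so $\deg a\leq1$. Denoting by $a_1\in S_1$ the class of $a$, we get
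\begin{equation}\label{top}
\bar Jx^\flat=\eta\,a_1 .
\end{equation}

We claim that $J$ may be chosen with $\bar Jx^\flat=0$. Take $p=\gen$ in \eqref{top}. The left side has entries in $(\gr A)\otimes\Fo$, and multiplication by $\eta$ is an injective map defined over $\kk$. Hence $a_1\in(\gr A)_1\otimes\Fo$, that is, $a_1=\alpha x^\flat$ for a row $\alpha$ over $\Fo$. The matrix $J-\hat y\alpha$ is again admissible, and its component of level zero kills $x^\flat$. We replace $J$ by this matrix.

Define $\psi$ by the equation
\begin{equation}\label{psi}
\hat zJ=\bigl(x_i\otimes1-1\otimes\psi(x_i)\bigr)_{1\leq i\leq n}\qquad\text{over }A\otimes\Fo .
\end{equation}
At a point $p$, this reads $\hat zJ=z(p\psi)$.

Let $p$ be any division point with $W\neq0$, and apply \eqref{Jy} and \eqref{top} to the new $J$. Now $a_1=0$, so $a\in D$. Multiplying \eqref{Jy} by $\hat z$, we obtain
$$z(p\psi)\,y(p')=-Wa\in D .$$
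By \eqref{zy}, this gives $p'=p\psi$ and $p\psi(f)=Wa$. Part (ii) follows.

For $p=\gen$, the left side of \eqref{Jy} now has entries in $A\otimes\Fo$. The leading term of the right side is $\eta a$, so $a\in\Fo$. Thus $\psi(f)=f'a$ in $\Fo$, that is, $\psi(f)\in Ff'$.

Finally, the kernel of the map $A\otimes\Fo\to A$, $a\otimes h\mapsto h(u_1,\ldots,u_n)\,a$, is a right ideal. It contains the entries of $\hat z$, hence those of $\hat zJ$. By \eqref{psi}, substituting $u$ into $\psi(x_i)$ gives $x_i$. This proves (i).
\end{proof}

\subsection{End of the proof.} Let $\tau$ be a central variable, and let $\FF(\tau)$ be the division ring of fractions of $\FF[\tau]$. Let $q$ be the point with values in $\FF(\tau)$ given by $q_i=\tau\,\gen(x_i)$. The homomorphism $q$ is injective.

\begin{lem}\label{unique}
Let $\theta$ be an endomorphism of $F$ such that $\theta(x_i)\equiv x_i\bmod(f)$ for all $i$. If $\theta(f)\neq0$ and $M(q\theta)\cong M(q)$, then $\theta=\Id$.
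\end{lem}

\begin{proof}
By Proposition \ref{std}(iii), $q\theta(x_i)$ is conjugate to $q_i$. The degree in $\tau$ is a homomorphism $\FF(\tau)^\times\to\mathbb Z$, and its value on $q(h)$ is $\deg h$. So $\deg\theta(x_i)=1$. But the ideal $(f)$ contains no nonzero element of degree at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{lift} to $\varphi$ and to $\varphi^{-1}$. We obtain endomorphisms $\psi$ and $\chi$ of $F$, inducing $\varphi^{-1}$ and $\varphi$ respectively. Part (ii) for $\varphi^{-1}$, transported along $\varphi$, says that $q\chi(f')\neq0$ and $M(q)\cong\hM(q\chi)$. Part (ii) for $\varphi$ then gives $q\chi\psi(f)\neq0$ and
$$M(q)\cong\hM(q\chi)\cong M(q\chi\psi).$$
By Lemma \ref{unique}, $\chi\psi=\Id$. By symmetry, $\psi\chi=\Id$. Further, $\chi(f')\in Ff$ and $f=\chi\psi(f)\in F\chi(f')$. Comparing degrees, we get $\chi(f')\in\kk^\times f$.

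For uniqueness, let $\theta\in\Aut F$ induce the identity on $A$. The kernel of $F\otimes\Fo\to F$, $a\otimes h\mapsto ha$, is a free right $F\otimes\Fo$-module on the elements $x_i\otimes1-1\otimes x_i$. The elements $\theta(x_i)\otimes1-1\otimes\theta(x_i)$ form another basis. The two bases differ by an invertible matrix, the Jacobi matrix of $\theta$, cf.\ \cite[\S2.4]{CBEG}. Passing to $A\otimes\FF(\tau)$, we get $z(q\theta)=z(q)J$ with $J$ invertible. Hence $M(q\theta)\cong M(q)$, and $\theta=\Id$ by Lemma \ref{unique}.
\end{proof}

\section{Singular points of matrices}

It remains to prove Proposition \ref{null}. This section does not use \S\S3--5. Since $\Fo\cong F$, we may work with matrices over $F$ and homomorphisms from $F$ to division algebras. The statement is related to Cohn's problem on singular eigenvalues \cite[Ch.~8]{Co1}. The idea of solving noncommutative equations by Newton's method in a ring of symbols is Makar-Limanov's \cite{ML3}; a recent account for a single polynomial is in \cite{YSY}.

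\subsection{Symbols.} By a \emph{differential algebra} we mean a commutative algebra $C$ with two commuting derivations $\partial_1,\partial_2$. Let $H(C)$ be the space of series $\sum_{r\in\RR}a_rh^r$, with $a_r\in C$, whose support is well ordered. We equip it with the usual associative product of symbols
$$a*b=\sum_{j\geq0}\frac{h^j}{j!}\,\partial_1^j(a)\,\partial_2^j(b).$$
Write $\val a$ for the least exponent of $a\neq0$, and $\lc a$ for the corresponding coefficient.

If $K$ is a differential field, the geometric series shows that $H(K)$ is a division algebra. The map $(\val,\lc):H(K)^\times\to\RR\times K^\times$ is a homomorphism. Composing it with the Dieudonn\'e determinant, we extend it to invertible matrices. Thus $(\val L,\lc L)$ is unchanged by elementary row operations, and for triangular $L$ it is the value on the product of the diagonal entries. The next lemma is a version of the regularity theorem of \cite{SK}.

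\begin{lem}\label{SK}
Let $C$ be a factorial differential algebra with field of fractions $K$. If a matrix $L$ over $H(C)$ is invertible over $H(K)$, then $\lc L\in C$.
\end{lem}

\begin{proof}
Localizing at a prime element, we may assume that $C$ is a discrete valuation ring, with valuation $\nu$. Let $a,b\in H(C)$ with $a\neq0$. Let $c$ be the longest initial segment of the series $b*a^{-1}$ with coefficients in $C$. The remainder $b-c*a=(b*a^{-1}-c)*a$ is either zero or has $\nu(\lc(b-c*a))<\nu(\lc a)$. Hence the Euclidean algorithm brings $L$ to triangular form by elementary row operations over $H(C)$.
\end{proof}

Let $T=(T_1,\ldots,T_n)$ be differential indeterminates. We write $K\{T\}$ for the polynomial ring over $K$ in the symbols $\partial_1^i\partial_2^jT_l$, and $K\langle T\rangle$ for its field of fractions.

\begin{lem}\label{free}
The homomorphism $F\to H(\kk\{T\})$, $x_i\mapsto T_i$, is injective.
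\end{lem}

\begin{proof}
An element of the kernel vanishes on $C^n\subset H(C)^n$, for every differential algebra $C$. If the kernel is nonzero, linearization gives a nonzero multilinear polynomial $\sum_\pi c_\pi X_{\pi(1)}\cdots X_{\pi(m)}$ with the same property. Take $C=\kk[E_1,\ldots,E_m]$, with $\partial_1E_i=\alpha_iE_i$ and $\partial_2E_i=\beta_iE_i$. Substituting $X_i=E_i$, we find
$$\sum\nolimits_\pi c_\pi\exp\Bigl(h\sum\nolimits_{i<j}\alpha_{\pi(i)}\beta_{\pi(j)}\Bigr)=0 .$$
For general rational $\alpha_i,\beta_i$ the exponents are pairwise distinct. So all the $c_\pi$ vanish, a contradiction.
\end{proof}

\subsection{Newton polygons.} Suppose that a square matrix $L$ over $F$ is invertible at every division point but is not invertible over $F$. We may add an identity block to $L$ and multiply it by invertible matrices. Linearizing in the usual way, and using that $L(0)$ is invertible, we may assume that
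$$L=1-\sum\nolimits_iL_ix_i,$$
where the $L_i$ are matrices over $\kk$. The matrix $\sum L_ix_i$ is not nilpotent.

In characteristic zero, any differential polynomial of positive degree has a zero in a differential field extension, see \cite[Ch.~IV, \S6]{Kol}. Adjoining zeros repeatedly, we obtain a differential field $K$ such that every element of $K\{T\}\smallsetminus K$ has a zero in $K^n$.

For $p\in H(K)^n$ and $r\in\RR$, the matrix $L(p+h^rT)$ is invertible over $H(K\langle T\rangle)$, by assumption. Put
$$\Phi_{p,r}=\lc L(p+h^rT).$$
By Lemma \ref{SK}, this is a nonzero element of $K\{T\}$.

\begin{lem}\label{newton}
\vi For each $p$ there is $\varrho(p)\in\RR\cup\{-\infty\}$ such that
$$\Phi_{p,r}\notin K\iff r\leq\varrho(p),\qquad\quad \Phi_{p,r}(0)=0\iff r<\varrho(p).$$
Moreover, $\varrho(0)>-\infty$.

\vii Let $p'=p+h^r(a+e)$, where $a\in K^n$ and the coordinates of $e\in H(K)^n$ have positive valuation. Then $\Phi_{p',r}(T)=\Phi_{p,r}(T+a)$.
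\end{lem}

\begin{proof}
Put $H=H(K\langle T\rangle)$ and let $s$ be a central variable. The ring $H[s]$ is Euclidean. So elementary row operations over $H[s]$ bring $L(p+sT)$ to triangular form. Let $\Delta(s)=\sum_j\Delta_js^j$ be the product of the diagonal entries. We have $\Delta_0\neq0$, because $L(p)$ is invertible.

Adjoin to $K\langle T\rangle$ a transcendental $\tau$ killed by both derivations, and specialize $s$ to the central element $\tau h^r$. The matrix $L(p+\tau h^rT)$ is the image of $L(p+h^rT)$ under the embedding of differential fields $T\mapsto\tau T$. Hence
$$\Phi_{p,r}(\tau T)=\lc\Delta(\tau h^r)=\sum\nolimits_j\lc(\Delta_j)\,\tau^j,$$
where the sum is over those $j$ for which $\val\Delta_j+jr$ is minimal. These $j$ are therefore the degrees of the nonzero homogeneous components of $\Phi_{p,r}$. The two equivalences follow, with
$$\varrho(p)=\max\bigl\{(\val\Delta_0-\val\Delta_j)/j\ \bigm|\ j>0,\ \Delta_j\neq0\bigr\}.$$
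If $\varrho(0)=-\infty$, then for $p=0$ the polynomial $\Delta$ is constant, and $1-s\sum L_iT_i$ is invertible over $H[s]$. So $\sum L_iT_i$ is nilpotent. By Lemma \ref{free}, so is $\sum L_ix_i$, a contradiction. This proves (i).

For (ii), substitute $T+a+e$ for $T$ in elements of $H$ by Taylor's formula. This is well defined, since $e$ has positive valuation. The substitution preserves the commutative product of series and commutes with $\partial_1$, $\partial_2$ and infinite sums. So it preserves the product $*$. It also preserves $\val$, and it acts on leading coefficients by $T\mapsto T+a$. Since it takes $L(p+h^rT)$ to $L(p'+h^rT)$, part (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{null}.} Consider the balls
$$B(p,r)=\{p'\in H(K)^n\mid \val(p'_i-p_i)\geq r\text{ for all }i\}.$$
Call $B(p,r)$ \emph{active} if $\Phi_{p,r}\notin K$. By Lemma \ref{newton}(ii), this does not depend on the choice of the center. By Lemma \ref{newton}(i), active balls exist.

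Any chain of balls has a common point, because the truncations of their centers fit together into series with well ordered support. If $p$ is a common point of a nonempty chain of active balls, then each of them has the form $B(p,r)$ with $r\leq\varrho(p)$. So they all contain the active ball $B(p,\varrho(p))$. By Zorn's lemma, there is a minimal active ball $B(p,r)$.

Choose $a\in K^n$ with $\Phi_{p,r}(a)=0$, and put $p'=p+h^ra$. Then $\Phi_{p',r}(0)=0$, so $\varrho(p')>r$. Thus $B(p',\varrho(p'))$ is an active ball strictly contained in $B(p,r)$. This contradiction proves the proposition.\qed

\end{document}
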